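\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cD}{{\cal D}}
\newcommand{\lrp}{\stackrel{\leftrightarrow}{\partial}}
\newcommand{\sect}[1]{\bigskip\noindent{\bf #1}\par\nobreak\medskip}
\renewcommand{\refname}{\normalsize REFERENCES}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{flushright}
{\Large\bf CAUSALITY AND THE SPONTANEOUS ORIGIN OF\\[3pt] LORENTZ AND CPT VIOLATION}
\end{flushright}

\sect{1. INTRODUCTION}

Lorentz and CPT symmetry have passed every experimental test so far. The results are usually reported as limits on the coefficients of the standard-model extension \cite{ck,tables}. The theoretical case for these coefficients is that tensor fields of a Lorentz-invariant underlying theory may acquire vacuum values \cite{ks}. It is therefore natural to ask which coefficients this mechanism can produce.

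The known restrictions come mainly from causality. Colladay \cite{col} described the mechanism, verified microcausality for a fermion with couplings $a_\mu$ and $b_0$, and studied one special photon coefficient $k_F$. Kosteleck\'y and Lehnert \cite{kl} analyzed the general renormalizable fermion lagrangian, whose derivative couplings can violate microcausality. Particular photon models were examined in Refs.~\cite{klink}. More recently, the methods of Ref.~\cite{adams} have been extended to states that break Lorentz symmetry \cite{pos}, and sharp causality bounds are now known for a single branch of a dispersion relation \cite{branch}. These works do not determine whether a causal set of spin-dependent, anisotropic coefficients can be obtained from Lorentz-invariant dynamics.

Here I answer this question for soft breaking, in which the vacuum values multiply operators of dimension three in the underlying theory. There are four results.
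\begin{enumerate}
\item[I.] A Dirac theory is a limit of Lorentz-invariant spin-$\frac12$ fields with nonderivative couplings to vacuum values if and only if its kinetic matrices have the form (\ref{dec}) below. Seven heavy Dirac fields always suffice. For CPT-even kinetic terms, the condition is equivalent to microcausality.
\item[II.] With CPT violation, the condition is strictly stronger than microcausality, even for arbitrarily small coefficients. It implies a new sharp inequality, Eq.~(\ref{bound}), between the coefficients $g$ and $c$. In an exactly solved model, this lowers the causal limit on $g$ by a factor approaching $\sqrt2$. The obstruction is already present in the dispersion relation.
\item[III.] At second order in vector and two-form vacuum values, the same obstruction holds for every covariant mechanism that remains causal as these values are varied. No assumption on the spins or interactions of the heavy fields is needed.
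\item[IV.] For photons there is no such obstruction. Every microcausal $k_F$ with positive energy and $\tilde\kappa_{\rm tr}<1/5$, with all nineteen components allowed, arises by mixing with at most six heavy scalars and four heavy vectors.
\end{enumerate}

Several ideas are borrowed. Mixing with a heavy field is known to lower propagation speeds \cite{tw}. Mixing of the photon with a scalar gives birefringence \cite{axion}, and CPT-odd mixing with the $Z$ gives a nonbirefringent $k_F$ \cite{cnp}. Results I and II rest on the distinction between positive and decomposable maps, due to St{\o}rmer, Choi and Woronowicz \cite{stormer,choi,wor}. An analogous distinction separates elastic positivity from the full positivity bounds of Lorentz-invariant theories with several fields \cite{zz}.

As in Ref.~\cite{col}, the vacuum values are treated as given backgrounds, and the potential that produces them is not constructed. Coefficients are measured relative to the metric of the underlying theory. Stability means positivity of the energy in the frame used for quantization, since it cannot generally be combined with microcausality in all frames \cite{kl}.

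\sect{2. SOFT BREAKING OF LORENTZ SYMMETRY}

This section defines the low-energy theories and the underlying theories to be compared. The general renormalizable lagrangian for a free Dirac field is
\begin{equation}
\begin{split}
\cL&=\tfrac i2\overline\psi\,\Gamma^\nu\!\lrp_\nu\psi-\overline\psi M\psi ,\\
\Gamma^\nu&=\gamma^\nu+c^{\mu\nu}\gamma_\mu+d^{\mu\nu}\gamma_5\gamma_\mu+e^\nu+if^\nu\gamma_5+\tfrac12g^{\lambda\mu\nu}\sigma_{\lambda\mu}.
\end{split}\label{sme}
\end{equation}
No trace conditions are imposed, so $K^\nu=\gamma^0\Gamma^\nu$ and $h_0=\gamma^0M$ are arbitrary hermitian matrices. The signature is $(+,-,-,-)$. With two commuting sets of Pauli matrices,
\[
\gamma^0=\tau_1,\qquad \gamma_5=\tau_3,\qquad \alpha^\nu\equiv\gamma^0\gamma^\nu=(1,\tau_3\vec\sigma),\qquad \gamma^0\sigma^{jk}=\epsilon_{jkl}\tau_1\sigma_l .
\]
Canonical quantization requires $K^0>0$, which is assumed. A constant field redefinition then sets $K^0=1$, and the hamiltonian becomes $h(\vec p)=\vec K\cdot\vec p+h_0$.

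The anticommutator $\{\psi(t,\vec x),\psi^\dagger(0)\}$ is the Fourier transform of $e^{-ith(\vec p)}$. It vanishes at spacelike separation if and only if
\begin{equation}
\|\hat n\cdot\vec K\|\le1\quad\hbox{for all unit vectors }\hat n ,\label{mc}
\end{equation}
where $\|\cdot\|$ is the operator norm. This is the classical criterion for symmetric hyperbolic systems, and it follows from the Paley--Wiener--Schwartz theorem \cite{hor}. By that theorem, support in $|\vec x|\le|t|$ is equivalent to a bound on $\|e^{-ith(\vec p+i\vec y)}\|$ by a polynomial times $e^{|t||\vec y|}$. The norm is at most $\exp(|t|\,\|\vec y\cdot\vec K\|)$, so (\ref{mc}) is sufficient. It is necessary because the eigenvalues of $-ih(iy\hat n)/y$ tend to those of $\hat n\cdot\vec K$ as $y\to\infty$. Before normalization, (\ref{mc}) reads $n_\nu K^\nu\ge0$ for all future null $n$.

An underlying theory, or {\it parent}, consists of any finite number of Dirac fields $\Psi$ with
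\begin{equation}
\cL_{\rm parent}=\tfrac i2\overline\Psi\gamma^\nu\!\lrp_\nu\Psi-\Psi^\dagger\cH_0\Psi .\label{parent}
\end{equation}
The hermitian matrix $\cH_0$ acts on spin and flavor. It contains masses and all Yukawa couplings to scalar, vector and two-form vacuum values of either parity. These are the terms with $k=0$ in Ref.~\cite{col}. The matrix $\cH_0$ may even depend on $x$, provided it is smooth and bounded with bounded derivatives.

The theory (\ref{sme}), with $K^0=1$, is said to have a {\it soft origin} if the following holds. There is a sequence of parents and of canonically normalized fields $\psi_k=V_k^\dagger(x)\Psi_k$, with $V_k$ continuous and $V_k^\dagger V_k=1$, such that
\begin{equation}
\{\psi_k(t,\vec x),\psi_k^\dagger(0,\vec y)\}\longrightarrow\{\psi(t,\vec x),\psi^\dagger(0,\vec y)\}\label{lim}
\end{equation}
for each $t$, as distributions in $\vec x$ and $\vec y$. The masses, the vacuum values and the number of fields may all diverge with $k$.

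The kinetic term is called {\it decomposable} if there are $4\times4$ matrices $W_r$ with
\begin{equation}
K^\nu=\sum_rW_r^\dagger\alpha^\nu W_r\equiv V^\dagger\alpha^\nu V .\label{dec}
\end{equation}
Here $V$ is the column formed from the $W_r$. Splitting each $W_r$ into $2\times4$ chiral blocks $R_r$ and $L_r$ gives
\begin{equation}
K^0=\sum_r(R_r^\dagger R_r+L_r^\dagger L_r),\qquad K^j=\sum_r(R_r^\dagger\sigma_jR_r-L_r^\dagger\sigma_jL_r).\label{kraus}
\end{equation}
Decomposability is unchanged by constant field redefinitions.

Regard $R_r$ and $L_r$ as vectors in $\mathbb C^8$. The sums (\ref{kraus}) depend only on the positive matrices $\sum|R_r\rangle\langle R_r|$ and $\sum|L_r\rangle\langle L_r|$, so eight terms always suffice \cite{choi}. The decomposable triples $\vec K$ with $K^0=1$ therefore form a compact convex set $\cD$. Any three anticommuting hermitian matrices with unit square are unitarily equivalent to a direct sum of copies of $\pm\vec\sigma$, so every such $4\times4$ triple lies in $\cD$. So does $\vec K=0$, the average of $\pm\vec\alpha$.

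Conditions (\ref{mc}) and (\ref{dec}) say that the linear map $(1,\vec\sigma)\mapsto(K^0,\vec K)$ is respectively positive and decomposable in the sense of operator theory. St{\o}rmer's theorem \cite{stormer} states that every positive map between $2\times2$ matrices has the form (\ref{kraus}). If $e=f=g=0$, then $K^\nu$ commutes with $\gamma_5$ and the theorem applies to each chirality. Hence {\it a CPT-even kinetic term is decomposable exactly when it is microcausal.} For maps into $4\times4$ matrices, positivity does not imply decomposability \cite{wor}. The next section shows that the difference persists arbitrarily close to the conventional Dirac theory.

\sect{3. RELATIVISTIC QUANTUM MECHANICS OF A MODEL}

The relevant combinations of coefficients are
\begin{equation}
c_\parallel=c^{00}+c^{33},\qquad c_\perp=c^{00}+\tfrac12(c^{11}+c^{22}),\qquad g=\tfrac12(g^{231}-g^{312}).\label{comb}
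\end{equation}
Consider the model with $M=m>0$ whose only nonzero coefficients are $c^{11}=c^{22}=c_\perp$, $c^{33}=c_\parallel$ and $g^{231}=-g^{312}=g>0$. Put $v=1-c_\perp$ and $w=1-c_\parallel$, and suppose $0<v<w<1$. The hamiltonian is
\begin{equation}
h=\tau_3\,\vec P\cdot\vec\sigma+\tau_1(m+\vec G\cdot\vec\sigma),\qquad \vec P=(vp_1,vp_2,wp_3),\quad \vec G=g(p_1,-p_2,0),\label{model}
\end{equation}
where $p_j$ are the cartesian components of $\vec p$. Its square is
\[
h^2=m^2+P^2+G^2+2m\,\vec G\cdot\vec\sigma-2\tau_2(\vec P\times\vec G)\cdot\vec\sigma .
\]
The last two terms anticommute, and $h$ anticommutes with $\tau_2$. The four energies are thus the positive and negative roots of
\begin{equation}
E^2=m^2+w^2p_3^2+(v^2+g^2)(p_1^2+p_2^2)\pm2g\sqrt{(m^2+w^2p_3^2)(p_1^2+p_2^2)+4v^2p_1^2p_2^2}\;.\label{disp}
\end{equation}
For small coefficients these are uniformly close in ratio to $\pm\sqrt{m^2+\vec p^{\,2}}$, so the model is stable.

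To apply (\ref{mc}), set $m=0$ and $\vec p=\hat n$. Then $\|\hat n\cdot\vec K\|^2=P^2+G^2+2|\vec P\times\vec G|$. At fixed $s^2=n_1^2+n_2^2$ the lengths $P$ and $G$ are fixed, and the two vectors are orthogonal when $n_1=n_2$. The maximal speed is therefore
\[
\max_{0\le s\le1}\Big[\sqrt{w^2-(w^2-v^2)s^2}+gs\Big].
\]
It follows that the model is microcausal exactly when $g\le g_c$, where
\begin{equation}
g_c^2=\begin{cases}(1-w^2)(w^2-v^2)/w^2,& v\le w^2,\\ (1-v)^2,& v\ge w^2.\end{cases}\label{gc}
\end{equation}
Indeed, the bracket is concave in $s$ and increasing in $g$. At $g=g_c$ in the first case, it equals one and is stationary at $s^2=w^2(1-w^2)/(w^2-v^2)\le1$. In the second case it equals one at $s=1$, where its slope is $(v-w^2)/v\ge0$.

Decomposability imposes a stronger condition, which can be derived for arbitrary coefficients. For $|\theta|\le\pi/2$ define
\[
\xi_{1,2}=\tfrac12\big[(1-\cos\theta)\tau_3\pm\sin\theta\,\tau_1\big],\qquad \xi_3=\cos\theta\,\tau_3 .
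\]
Each of the sums $\pm\xi_1\pm\xi_2\pm\xi_3$ is one of $\pm\tau_3$, $\pm(1-2\cos\theta)\tau_3$ and $\pm\cos\theta\,\tau_3\pm\sin\theta\,\tau_1$, so it has norm at most one.

On $2\times4$ matrices with the trace inner product, the three maps $R\mapsto\sigma_jR\sigma_j$ are commuting self-adjoint involutions. They also commute with right multiplication by the $\xi_k$. On each of their joint eigenspaces, the map $R\mapsto\sum_j\sigma_jR\sigma_j\xi_j$ is right multiplication by one of the sums above. Consequently
\[
\Big|\sum_j\tr(R^\dagger\sigma_jR\,\sigma_j\xi_j)\Big|\le\tr R^\dagger R .
\]
Applying this to every term of (\ref{kraus}) and evaluating the traces gives
\begin{equation}
\ell_\theta(K)\equiv\tfrac14\tr\Big(K^0-\sum_jK^j\sigma_j\xi_j\Big)=c_\perp-(c_\perp-c_\parallel)\cos\theta-g\sin\theta\ \ge\ 0 .\label{wit}
\end{equation}
Minimizing over $\theta$ shows that {\it every decomposable kinetic term obeys}
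\begin{equation}
g^2\ \le\ g_d^2\equiv c_\parallel(2c_\perp-c_\parallel)\qquad\hbox{\it whenever }c_\parallel\le c_\perp .\label{bound}
\end{equation}
This inequality is exact. It holds in every inertial frame, whatever the values of the other coefficients in (\ref{sme}).

For the model, (\ref{bound}) is also sufficient. Let $r=\sqrt{(w-v)^2+g^2}$ and $\tau_\pm=[(w-v)\tau_3\pm g\tau_1]/r$. Then
\[
\vec K=v\,\tau_3(\sigma_1,\sigma_2,\sigma_3)+\tfrac r2\,\tau_+(\sigma_1,-\sigma_2,\sigma_3)+\tfrac r2\,\tau_-(-\sigma_1,\sigma_2,\sigma_3).
\]
Each triple on the right consists of anticommuting matrices with unit square. Since $0\in\cD$, it follows that $\vec K\in\cD$ when $v+r\le1$, and this is precisely (\ref{bound}). The vector problem solved by these last two steps is familiar from the joint measurement of three qubit observables \cite{yo}.

The difference $g_c^2-g_d^2$ equals $(1-w)v[2-(1+w)v/w^2]$ for $v\le w^2$, and $(w-v)^2$ for $v\ge w^2$. It is always positive. Thus {\it the model is microcausal but not decomposable throughout the nonempty range $g_d<g\le g_c$.} For example, with $w=1-\epsilon$ and $v=w^2$, this range is
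\begin{equation}
\epsilon\sqrt{3-2\epsilon}<g\le\epsilon(2-\epsilon).\label{ex}
\end{equation}
As $c_\parallel\to0$, the ratio $g_c/g_d$ tends to $\sqrt{2-c_\perp}$.

One might hope to avoid the obstruction by describing the same particles with different matrices. This is not possible: {\it any hermitian $4\times4$ hamiltonian $\vec K'\cdot\vec p+h_0'$ with the energies (\ref{disp}) has $\vec K'$ unitarily equivalent to $\vec K$.} To prove it, fix an angle $\phi$ and put
\[
C_1=K'^1,\qquad C_2=K'^2,\qquad C_3=\cos\phi\,K'^3/w+\sin\phi\,h_0'/m .
\]
By homogeneity of the characteristic polynomial, the eigenvalues of $\vec y\cdot\vec C$ are given by (\ref{disp}) with $p_1,p_2$ replaced by $y_1,y_2$ and $m^2+w^2p_3^2$ replaced by $y_3^2$. The $C_j$ are therefore traceless, with $C_1^2=C_2^2=v^2+g^2$ and $C_3^2=1$. Define $S_1=\frac12\{C_2,C_3\}$ and cyclically. The dispersion relation then states
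\[
(y_2y_3S_1+y_3y_1S_2+y_1y_2S_3)^2=g^2(y_2^2y_3^2+y_3^2y_1^2+4v^2y_1^2y_2^2).
\]
The three products $y_iy_j$ vary independently, so the $S_j$ anticommute. In a suitable orthonormal basis,
\[
(S_1,S_2,S_3)=g\,\Omega\,(\sigma_1,\sigma_2,2v\sigma_3),
\]
where $\Omega$ is a hermitian involution on the $\tau$ space.

Since $C_1^2$ is a number, $C_1$ commutes with $S_2$ and $S_3$, and hence with $\sigma_1$. This and its cyclic versions give $C_j=N_j+D_j\sigma_j$, where $N_j$ and $D_j$ act on the $\tau$ space, $N_j$ commutes with $\Omega$, and $D_j$ anticommutes with it. Substitution into $S_3$ yields $\{N_1,N_2\}=0$ and $\frac i2[D_1,D_2]=2vg\,\Omega$, and similarly for $S_1$ and $S_2$.

In particular $\Omega$ is traceless and can be taken to be $\tau_2$. Then $N_j=\mu_j\tau_2$ with at most one $\mu_j$ nonzero, and $D_j=\vec d_j\cdot\vec\tau$ with $\vec d_j\perp\hat e_2$. These vectors satisfy
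\begin{gather*}
\vec d_1\times\vec d_2=-2vg\,\hat e_2,\qquad \vec d_2\times\vec d_3=\vec d_3\times\vec d_1=-g\,\hat e_2,\\
d_1^2+\mu_1^2=d_2^2+\mu_2^2=v^2+g^2,\qquad d_3^2+\mu_3^2=1 .
\end{gather*}
The cross products imply $\vec d_1+\vec d_2+2v\vec d_3=0$. There are two cases.

If $\mu_3=0$, a rotation about $\hat e_2$ sets $\vec d_3=-\hat e_3$. Then $\vec d_{1,2}=(v\pm\delta)\hat e_3\pm g\hat e_1$ for some $\delta$, and the length conditions force $\delta=\mu_1=\mu_2=0$. After conjugation by $\tau_2\sigma_3$, the $C_j$ are the matrices $K^1,K^2,K^3/w$ of the model.

If $\mu_3\ne0$, then $\mu_1=\mu_2=0$, so $\vec d_1\cdot\vec d_2=\pm(v^2-g^2)$. The upper sign would give $d_3^2=1$. The lower sign must hold, and it gives $\mu_3^2=1-g^2/v^2$. This case requires $g<v$.

In both cases
\[
I(\phi)\equiv\tfrac1{8i}\tr\big(C_3S_3[C_1,C_2]\big)=2vg\,\mu_3\,\vec d_1\cdot\vec d_2 .
\]
Thus $|I|$ is zero in the first case and a fixed positive number in the second. But $I$ is continuous and $I(\phi+\pi)=-I(\phi)$, so it vanishes identically. The first case therefore holds at $\phi=0$, which proves the assertion.

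\sect{4. CONSTRUCTION OF THE UNDERLYING FIELD THEORY}

This section establishes that {\it the theory (\ref{sme}) has a soft origin if and only if its kinetic term is decomposable.} There is no condition on $M$.

Suppose first that (\ref{dec}) holds with $K^0=1$, so that $V$ is a $32\times4$ isometry. Complete it to a unitary matrix $U=(V,V_\perp)$, and choose the parent with eight Dirac fields and constant background
\begin{equation}
\cH_0=Vh_0V^\dagger+\Lambda\,V_\perp\gamma^0V_\perp^\dagger .\label{con}
\end{equation}
Its hamiltonian is $\cH=\vec\alpha\cdot\vec p+\cH_0$. Define $Z=V_\perp\gamma^0V_\perp^\dagger(\vec\alpha\cdot\vec p)V$, which has norm at most $|\vec p|$, and let $V'=V-Z/\Lambda$. Direct multiplication gives
\[
\cH V'-V'h=\big(Zh-\vec\alpha\cdot\vec p\,Z\big)/\Lambda .
\]
Integrating the derivative of $e^{-i(t-s)\cH}V'e^{-ish}$ over $s$ then gives
\begin{equation}
\big\|V^\dagger e^{-it\cH}V-e^{-ith}\big\|\le\frac{|\vec p|}{\Lambda}\Big[2+|t|\big(|\vec p|+\|h\|\big)\Big].
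\end{equation}
Hence (\ref{lim}) holds as $\Lambda\to\infty$.

For small coefficients, this parent can be chosen stable, with no further light states at any momentum. Suppose $\|K^j-\alpha^j\|\le\epsilon$ and $\|h_0-m\gamma^0\|\le\epsilon m$. For each $j$,
\[
\|\alpha^jV-V\alpha^j\|^2=\|2-\{K^j,\alpha^j\}\|\le2\epsilon .
\]
So $V$ lies within $O(\sqrt\epsilon)$ of a matrix that intertwines the $\alpha^j$ exactly. By Schur's lemma, every block of such a matrix is a combination of $1$ and $\gamma_5$. Separate flavor rotations of the two chiralities, which preserve the kinetic term of (\ref{parent}), bring $V$ within $O(\sqrt\epsilon)$ of the inclusion of the first flavor. One can then take $U=1+O(\sqrt\epsilon)$, so that
\[
U^\dagger\cH U=\vec\alpha\cdot\vec p+{\rm diag}(m,\Lambda,\ldots,\Lambda)\gamma^0+O(\sqrt\epsilon)(|\vec p|+m).
\]
By Weyl's inequality, all energies equal $\pm\sqrt{m^2+\vec p^{\,2}}$ or $\pm\sqrt{\Lambda^2+\vec p^{\,2}}$ up to a relative error $O(\sqrt\epsilon)$, uniformly in $\vec p$ and in $\Lambda\ge m$.

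Conversely, suppose (\ref{lim}) holds. For a square-integrable spinor $f$, let $f_t=e^{-ith}f$, and let $F_t$ solve the $k$th parent Dirac equation with initial value $V_kf$. The anticommutators are kernels of contractions, so (\ref{lim}) says that $V_k^\dagger F_t$ converges weakly to $f_t$. Both evolutions preserve the norm, and therefore
\begin{equation}
\|F_t-V_kf_t\|^2=2\|f\|^2-2\,{\rm Re}\,\langle f_t,V_k^\dagger F_t\rangle\longrightarrow0 .\label{strong}
\end{equation}
For two solutions and a smooth compactly supported function $\varphi(\vec x)$, current conservation in the parent gives
\[
\langle F_t,\varphi F'_t\rangle-\langle F_0,\varphi F_0'\rangle=\int_0^tds\,\langle F_s,(\partial_l\varphi)\,\alpha^lF'_s\rangle .
\]
The background has dropped out because it contains no derivatives. The same identity holds for $f_t$ and $f_t'$ with $K^l$ in place of $\alpha^l$. Subtracting the two, and using (\ref{strong}) with dominated convergence, gives
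\begin{equation}
\int_0^tds\,\big\langle f_s,(\partial_l\varphi)\,(V_k^\dagger\alpha^lV_k-K^l)f'_s\big\rangle\longrightarrow0\qquad(k\to\infty).\label{cur}
\end{equation}

Now take $f$ and $f'$ to be constant basis spinors times a real bump function $\chi$ with $\int\chi^2=1$, and take $\varphi=x^j$ near the support of $\chi$. Replacing $f_s,f'_s$ by $f,f'$ changes (\ref{cur}) by $o(t)$, uniformly in $k$. It follows that
\[
\lim_{t\to0^+}\ \limsup_{k\to\infty}\ \Big\|\frac1t\int_0^tds\int d^3x\,\chi^2\,V_k^\dagger\alpha^jV_k-K^j\Big\|=0
\]
for $j=1,2,3$. The triple $V_k^\dagger\vec\alpha V_k$ lies in $\cD$ at every point. Since $\cD$ is closed and convex, it contains these averages and also their limit $\vec K$. This completes the proof of Result I.

The models with $g_d<g\le g_c$ therefore have no soft origin. They are also excluded if only their energies are to be reproduced. Consider any sequence of parents with constant $\cH_0$, in which four eigenvalues of $\cH_0$ stay bounded while the smallest magnitude of the others diverges. Let $V_k$ be an isometry onto the four light states. Along a subsequence, $V_k^\dagger\cH V_k$ converges to some $\vec K'\cdot\vec p+h_0'$ with $\vec K'\in\cD$.

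Removing an off-diagonal block of norm $b$ from a hermitian matrix moves its eigenvalues by at most $b^2/\delta$, where $\delta$ is the distance between the spectra of the diagonal blocks \cite{mathias}. Here $b\le|\vec p|$ and $\delta\to\infty$, so the four light energies converge to those of $\vec K'\cdot\vec p+h_0'$. If these were given by (\ref{disp}), the last result of Section 3 would place $\vec K$ in $\cD$. Hence {\it for $g>g_d$ the light energies cannot converge to (\ref{disp}).} This completes Result II.

\sect{5. GENERAL UNDERLYING THEORIES}

In this section the form (\ref{parent}) is no longer assumed. Let $T$ denote any finite collection of real vector and two-form vacuum values, with scalar vacuum values held fixed. Only two properties of the induced kinetic term are used:
\begin{enumerate}
\item[(a)] $K^\nu(T)$ is twice continuously differentiable and covariant under the connected Lorentz group, with $K^\nu(0)=\alpha^\nu$;
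\item[(b)] it satisfies the microcausality condition for all $T$ near zero.
\end{enumerate}
The second property expresses that the mechanism is causal without tuning of the vacuum values.

The physical part of a perturbation $\Delta^\nu$ of $\alpha^\nu$ is isolated as follows. For $u\in\mathbb C^2$, define the null vector $n^\nu=u^\dagger(1,\vec\sigma)u$ and put $\tilde u=i\sigma_2\bar u$. The kernel of $n_\nu\alpha^\nu$ consists of the spinors $\psi=(z_Ru,z_L\tilde u)$. On this kernel,
\begin{equation}
\psi^\dagger n_\nu\Delta^\nu\psi=(\hat c+\hat d)|z_R|^2+(\hat c-\hat d)|z_L|^2+2\,{\rm Re}\,(\hat g\,z_R\bar z_L).\label{form}
\end{equation}
The functions $\hat c=c^{\mu\nu}n_\mu n_\nu$ and $\hat d=-d^{\mu\nu}n_\mu n_\nu$ are arbitrary real polynomials of bidegree $(2,2)$ in $(u,\bar u)$. The function $\hat g$ depends only on $g^{\lambda\mu\nu}$, and is an arbitrary complex polynomial of bidegree $(3,1)$. These account for $9+9+16=34$ of the 64 coefficients.

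An infinitesimal field redefinition produces $\Delta^\nu=X^\dagger\alpha^\nu+\alpha^\nu X$, which does not contribute to (\ref{form}). This $\Delta^\nu$ vanishes only when $X$ is a real combination of $i$ and $i\gamma_5$. Redefinitions therefore fill all of the remaining 30 dimensions (compare Ref.~\cite{cm}).

The functions $\hat c$ and $\hat d$ transform in the representation $(1,1)$, and $\hat g$ in $(\frac32,\frac12)$. Neither occurs in $T$. The term of $K^\nu(T)$ linear in $T$ is thus a field redefinition, which is made unique and covariant by requiring ${\rm Im}\tr X={\rm Im}\tr\gamma_5X=0$. Removing it leaves
\[
K^\nu=\alpha^\nu+\Delta^\nu(T)+o(|T|^2),
\]
with $\Delta^\nu$ quadratic and covariant. The result is that {\it a pair $(\hat c,\hat g)$ occurs in $\Delta^\nu(T)$ for some mechanism obeying {\rm (a)} and {\rm (b)} if and only if}
\begin{equation}
\hat c=\sum_r\big(|p_r|^2+|q_r|^2\big),\qquad \hat g=2\sum_rp_rq_r ,\label{sos}
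\end{equation}
{\it where the $p_r$ and $q_r$ are complex polynomials of bidegrees $(2,0)$ and $(1,1)$.}

For necessity, let $\phi$ be the real column of contractions of the vectors in $T$ with $n$. Let $\beta$ be the complex column of contractions of the self-dual parts of the two-forms with $u\otimes u$. In a product of two vacuum values, $(1,1)$ occurs once in $(\frac12,\frac12)\otimes(\frac12,\frac12)$ and once in $(1,0)\otimes(0,1)$. The representation $(\frac32,\frac12)$ occurs once in $(\frac12,\frac12)\otimes(1,0)$. Neither occurs in any other product. Hence
\[
\hat c=\phi^TA\phi+\beta^\dagger S\beta,\qquad \hat g=\phi^TN\beta ,
\]
with constant matrices $A$, $S$ and $N$, where $A$ is real symmetric and $S$ is hermitian.

By (b), the form (\ref{form}) is nonnegative. Taking $|z_R|=|z_L|$ gives $|\hat g|\le\hat c$. At fixed $u\ne0$, the columns $\phi$ and $\beta$ take all values as $T$ varies. So $A,S\ge0$, and $N$ vanishes on the kernel of $S$. Write $N=2N'S^{1/2}$, with $N'$ also vanishing on that kernel, and set $p=S^{1/2}\beta$ and $q=N'^T\phi$. Then $\hat g=2q^Tp$.

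For any $\phi$, the column $\bar q$ lies in the range of $S^{1/2}$, so $\beta$ can be chosen to make $p=\bar q$. The inequality $|\hat g|\le\hat c$ then reads $|q|^2\le\phi^TA\phi$. The difference of the two sides is a nonnegative quadratic form in $\phi$, hence a sum of squares of real linear forms. These supply further terms with $p_r=0$, and (\ref{sos}) follows.

For sufficiency, let $Y_r$ be complex combinations of $\gamma^\mu$, $\gamma_5\gamma^\mu$ and $\sigma^{\mu\nu}$. These are exactly the matrices whose two diagonal chiral blocks are traceless. Take the real and imaginary parts of their coefficients as the vacuum values, and put
\begin{equation}
K^\nu=\alpha^\nu+\sum_rY_r^\dagger\alpha^\nu Y_r .\label{Y}
\end{equation}
This is covariant and decomposable, so it obeys (a) and (b). For $(\chi_R,\chi_L)=Y_r\psi$, the $r$th term contributes $2|\tilde u^\dagger\chi_R|^2+2|u^\dagger\chi_L|^2$ to (\ref{form}). The four blocks of $Y_r$ can be chosen independently so that
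\[
\sqrt2\,\tilde u^\dagger\chi_R=z_Rp_r+z_L\bar q_r,\qquad \sqrt2\,u^\dagger\chi_L=z_Rq_r+z_L\bar p_r .
\]
This gives (\ref{sos}), with $\hat d=0$. In view of Section 4, free heavy fermions already produce every pair $(\hat c,\hat g)$ allowed by (a) and (b).

It remains to compare with (\ref{wit}). The linear functional $\ell_\theta$ vanishes at $\alpha^\nu$ and is nonnegative on all its field redefinitions, so it vanishes on infinitesimal redefinitions. It does not contain $d^{\mu\nu}$. Thus $\ell_\theta(\Delta)$ depends only on $(\hat c,\hat g)$, and equals its value for a decomposable term of the form (\ref{Y}). Therefore $\ell_\theta(\Delta(T))\ge0$, and {\it the inequality (\ref{bound}) holds for the second-order coefficients of every mechanism obeying {\rm (a)} and {\rm (b)}.} For $c_\perp=2c_\parallel$, such a mechanism has $|g|\le\sqrt3\,c_\parallel$, although (\ref{ex}) shows that microcausality allows $2c_\parallel$ at this order. This is Result III. No claim is made here about higher orders in $T$, or about vacuum values in other representations.

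\sect{6. THE PHOTON SECTOR}

This section treats the same question for the CPT-even photon term. In the notation of Ref.~\cite{km},
\begin{equation}
\begin{split}
\cL_\gamma&=-\tfrac14F_{\mu\nu}F^{\mu\nu}-\tfrac14(k_F)_{\kappa\lambda\mu\nu}F^{\kappa\lambda}F^{\mu\nu}\\
&=\tfrac12\vec E\cdot(1+\kappa_{DE})\vec E-\tfrac12\vec B\cdot(1+\kappa_{HB})\vec B+\vec E\cdot\kappa_{DB}\vec B ,
\end{split}
\end{equation}
with $\tr\kappa_{DE}=-\tr\kappa_{HB}=3\tilde\kappa_{\rm tr}$. Assume that $1+\kappa_{DE}$ and $1+\kappa_{HB}$ are positive definite, so that the energy is positive, and that $\tilde\kappa_{\rm tr}<1/5$. Both conditions hold for all small $k_F$.

A constant two-form and a constant vector $\zeta^\mu$ define, respectively, a scalar and an identically conserved current that are linear in $F$:
\[
L=\vec\beta\cdot\vec E+\vec\beta'\cdot\vec B,\qquad J^\nu=\big(\vec\zeta\cdot\vec B,\ \zeta^0\vec B-\vec\zeta\times\vec E\big).
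\]
Up to sign, $J^\nu=\zeta_\mu\tilde F^{\mu\nu}$. {\it The following statements are equivalent:}
\begin{enumerate}
\item[(i)] {\it the field strengths commute at spacelike separation;}
\item[(ii)] {\it $\cL_\gamma\ge0$ on null fields, that is, whenever $E^2=B^2$ and $\vec E\cdot\vec B=0$;}
\item[(iii)] {\it for some constants $\lambda>0$ and $\vartheta$, and some $L_r$ and $J_s$ as above,}
\begin{equation}
\cL_\gamma=\tfrac\lambda2(E^2-B^2)+\vartheta\,\vec E\cdot\vec B+\tfrac12\sum_{r=1}^6L_r^2-\tfrac12\sum_{s=1}^4J_s^\nu J_{s\nu}.\label{psos}
\end{equation}
\end{enumerate}

First, (i) is converted to an algebraic condition. In terms of $\Phi=(\vec D,\vec B)$, the energy density is $\frac12\Phi^T{\sf W}\Phi$ with ${\sf W}>0$. Maxwell's equations read $\dot\Phi={\sf JW}\Phi$, where ${\sf J}(\vec a,\vec b)=(\nabla\times\vec b,-\nabla\times\vec a)$. The commutator of the fields is the kernel of $ie^{t{\sf JW}}{\sf J}=i\partial_te^{t{\sf JW}}{\sf W}^{-1}$. Since ${\sf W}^{1/2}\Phi$ has a hermitian first-order hamiltonian, the criterion (\ref{mc}) applies. So (i) holds exactly when no plane wave with unit wave vector $\hat n$ has frequency $\omega>1$.

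A frequency $\omega\neq0$ occurs exactly when the quadratic form
\[
Q_\omega(\vec a)=\cL_\gamma(\vec E=\omega\vec a,\ \vec B=\hat n\times\vec a)
\]
is degenerate. This form is positive definite at large $\omega$. Thus (i) is equivalent to $Q_\omega>0$ for all $\omega>1$ and all $\hat n$.

Letting $\omega\to1$ with $\vec a\perp\hat n$ shows that (i) implies (ii). For $\omega>1$ and $\vec a\ne0$, the field $(\omega\vec a,\hat n\times\vec a)$ is purely electric in some frame. In that frame the first term of (\ref{psos}) is positive and the others are nonnegative. So (iii) implies (i).

To pass from (ii) to (iii), consider the cone of all quadratic forms (\ref{psos}), with $\lambda$ of either sign. It is convex, because longer sums reduce to six and four terms by diagonalization. The trace of such a form, as a $6\times6$ matrix, is half of
\begin{equation}
\sum_r(\beta_r^2+\beta_r'^2)+\sum_s\big[3(\zeta_s^0)^2+\vec\zeta_s^{\;2}\big].\label{trace}
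\end{equation}
This bounds the parameters of any convergent sequence, so the cone is closed. By duality, it is enough to prove $\langle\cL_\gamma\rangle\ge0$ for every linear functional $\langle\cdot\rangle$ that is nonnegative on the cone.

Let $\theta^{\mu\nu}$ be the conventional traceless Maxwell stress tensor. It satisfies
\[
-J^\nu J_\nu=\theta^{\mu\nu}\zeta_\mu\zeta_\nu-\tfrac12\zeta^\mu\zeta_\mu(E^2-B^2).
\]
The functionals in question are therefore given by $6\times6$ matrices $\rho$ of second moments of $(\vec E,\vec B)$ such that
\[
\rho\ge0,\qquad\langle E^2-B^2\rangle=\langle\vec E\cdot\vec B\rangle=0,\qquad \Theta^{\mu\nu}\equiv\langle\theta^{\mu\nu}\rangle\ge0 ,
\]
where both inequalities are matrix inequalities. These $\rho$ form a closed pointed cone, so it suffices to treat its extreme rays. The whole problem is Lorentz invariant.

On an extreme ray $\Theta$ is singular, as a rank count of a standard type \cite{pataki} shows. Suppose $\Theta>0$, and diagonalize it by a Lorentz transformation. For $\vec Z=\vec E+i\vec B$,
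\[
\langle Z_j\bar Z_k\rangle=\Theta^{00}\delta_{jk}-\Theta^{jk}-i\epsilon_{jkl}\Theta^{0l}.
\]
This matrix has rank three, because $\Theta^{00}=\sum_j\Theta^{jj}$. So $\rho$ has rank at least three, and the symmetric matrices supported on its range span at least six dimensions. At least four dimensions remain after the two linear constraints. Small displacements of either sign in these directions stay in the cone, so $\rho$ is not extreme.

The kernel of $\Theta$ contains a spacelike vector. A timelike vector in the kernel would give $\langle E^2+B^2\rangle=0$ in its rest frame, and hence $\rho=0$. A null vector in the kernel, taken along the third axis, gives $\Theta^{00}=\Theta^{33}$. Tracelessness then forces $\Theta^{11}=\Theta^{22}=0$, which puts a spacelike vector in the kernel as well.

One may thus choose a frame with $\Theta^{3\mu}=0$. The functional now annihilates the six independent forms $E^2-B^2$, $\vec E\cdot\vec B$ and $\theta^{3\mu}$. All six vanish on the null fields
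\begin{equation}
(E_3,-B_2,B_1)=a\,(1+x^2,1-x^2,2x),\qquad (B_3,E_2,-E_1)=b\,(1+x^2,1-x^2,2x),\label{plane}
\end{equation}
which propagate in the 1--2 plane. Restriction to (\ref{plane}) maps the 21-dimensional space of quadratic forms onto the 15-dimensional space of polynomials that are quadratic forms in $(a,b)$ and have degree at most four in $x$. The six forms therefore span the kernel of the restriction.

Every nonnegative polynomial of this kind is a sum of squares of real polynomials that are linear in $(a,b)$ and at most quadratic in $x$ \cite{clr}. Each of these is the restriction of a linear form in $(\vec E,\vec B)$. By (ii), $\cL_\gamma$ is then a sum of squares of linear forms plus a combination of the six forms above. Hence $\langle\cL_\gamma\rangle\ge0$, and the representation (\ref{psos}) exists.

For $\cL_\gamma$, the expression (\ref{trace}) equals $6\tilde\kappa_{\rm tr}$. The trace of the magnetic block of (\ref{psos}) then gives
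\begin{equation}
\lambda-\sum_r\beta_r'^2-\sum_s(\zeta_s^0)^2=1-\tilde\kappa_{\rm tr}-\tfrac23\sum_r\beta_r'^2-\tfrac13\sum_s\vec\zeta_s^{\;2}\ \ge\ 1-5\tilde\kappa_{\rm tr}>0 .\label{lam}
\end{equation}
In particular $\lambda>0$, which completes the equivalence.

The underlying theory can now be read off. The $\vartheta$ term is a total derivative and is dropped. Introduce scalars $\varphi_r$ and Proca fields $X_s^\nu$, with
\begin{equation}
\begin{split}
\cL_{\rm parent}=-\tfrac\lambda4F_{\mu\nu}F^{\mu\nu}&+\sum_r\Big[\tfrac12(\partial\varphi_r)^2-\tfrac12\Lambda^2\varphi_r^2+\Lambda\varphi_rL_r\Big]\\
&+\sum_s\Big[-\tfrac14X_{s\mu\nu}X_s^{\mu\nu}+\tfrac12\Lambda^2X_{s\nu}X_s^\nu+\Lambda X_{s\nu}J_s^\nu\Big].
\end{split}\label{ppar}
\end{equation}
This theory is gauge invariant, and the vacuum values multiply only operators of dimension three. Conservation of $J_s$ implies $\partial\cdot X_s=0$, so the heavy fields obey
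\[
(\Box+\Lambda^2)\varphi_r=\Lambda L_r,\qquad(\Box+\Lambda^2)X_s^\nu=-\Lambda J_s^\nu .
\]
Eliminating them reproduces (\ref{psos}), with both sums multiplied by $\Lambda^2/(\Lambda^2-p^2)$. The theory $\cL_\gamma$ is recovered as $\Lambda\to\infty$.

The parent is microcausal, because $F$, $\varphi_r$, $X_s$, $\partial\varphi_r$ and $\partial X_s$ obey ordinary wave equations coupled through at most first derivatives. It is also stable. After the Gauss and Proca constraints are used, its energy density is, up to a divergence,
\[
\begin{split}
&\tfrac\lambda2E^2+\tfrac12\Big[\lambda B^2-\sum_r(\vec\beta'_r\cdot\vec B)^2-\sum_s(\zeta^0_s)^2B^2\Big]
+\tfrac12\sum_r\Big[\dot\varphi_r^2+(\nabla\varphi_r)^2+(\Lambda\varphi_r-\vec\beta_r'\cdot\vec B)^2\Big]\\
&\qquad+\tfrac12\sum_s\Big[E_s^2+B_s^2+\Lambda^2(X_s^0)^2+(\Lambda\vec X_s+\zeta_s^0\vec B)^2\Big],
\end{split}
\]
where $\vec E_s$ and $\vec B_s$ are the field strengths of $X_s$. This is positive by (\ref{lam}), which establishes Result IV.

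The birefringent example $(k_F)_{0j0k}=-\frac12\beta_j\beta_k$ of Ref.~\cite{col} adds $\frac12(\vec\beta\cdot\vec E)^2$ to the Maxwell lagrangian. It is the case of (\ref{ppar}) with a single heavy scalar.

\end{document}
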